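\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{A short proof of local rigidity of solvable actions on the boundaries of rank one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=KAN$ be the group of orientation-preserving isometries of a rank one symmetric space of non-compact type, and let $\Gamma\subset AN$ be generated by a lattice of $N$ and a dilation which maps the lattice into itself.
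Okada proved that a smooth action $C^2$-close to the action of $\Gamma$ on the boundary sphere comes, up to smooth conjugacy, from an embedding of $\Gamma$ into $G$.
We give a short proof without cohomology, which recovers the Lie algebra of $G$ directly from the perturbed action.
The proof needs only $C^1$-closeness.
\end{abstract}

\section{Introduction}
Local rigidity of a group action can often be traced to higher rank or to property (T).
Burslem and Wilkinson \cite{BW} found examples of another kind, among them the projective action on the circle of the solvable group $\langle a,b\mid aba^{-1}=b^k\rangle$.
Asaoka \cite{Asaoka1} treated the analogous conformal actions on higher dimensional spheres.
These can be deformed, but up to conjugacy only among conformal actions.
Okada carried this result over to the boundary of complex hyperbolic space in \cite{Okada1}, and to all rank one boundaries in \cite{Okada2}.
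Related actions on tori are studied in \cite{Asaoka2} and \cite{WX}.

This paper gives a short proof of the main theorem of \cite{Okada2}.
Throughout, $G=KAN$ is an Iwasawa decomposition of the group of orientation-preserving isometries of a rank one symmetric space of non-compact type.

\begin{definition}[\cite{Okada2}]
Suppose that $\Lambda$ is a lattice of $N$ and that $a\in A\setminus\{e\}$ satisfies $a\Lambda a^{-1}\subset\Lambda$.
Then $\Gamma=\langle a,\Lambda\rangle$ is called a standard subgroup of $G$.
\end{definition}

Put $P=MAN$, where $M$ is the centralizer of $A$ in $K$.
We write $l$ for the action of $G$ by left translations on the sphere $S=G/P$.
Closeness of two actions of $\Gamma$ is measured on a finite generating set.

\begin{thm}\label{thm:main}
Suppose that $G\neq\mathrm{PSL}(2,\R)$, and let $\Gamma\subset G$ be a standard subgroup.
For every $C^\infty$ action $\rho$ of $\Gamma$ on $S$ sufficiently $C^1$-close to $l|_\Gamma$, there are an embedding $\iota$ of $\Gamma$ onto a standard subgroup of $G$ and a $C^\infty$ diffeomorphism $h$ of $S$ such that
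\[
\rho(g)=h\circ l(\iota(g))\circ h^{-1}\qquad(g\in\Gamma).
\]
Moreover, $\iota$ is the restriction of an automorphism of $AN$ which preserves $N$ and is the identity on $A$.
\end{thm}

In \cite{Okada2} the perturbation is assumed to be $C^2$-small, so Theorem \ref{thm:main} contains the theorem proved there.
The known description of the automorphisms of $N$ then gives the $C^1$ version of Okada's corollary.

\begin{cor}\label{cor:main}
If $G=\mathrm{Sp}(n+1,1)$, $n\geq2$, or $G=F_4^{-20}$, then every $C^\infty$ action sufficiently $C^1$-close to $l|_\Gamma$ is $C^\infty$-conjugate to $l|_\Gamma$.
\end{cor}

The proofs in \cite{Asaoka1,Okada1,Okada2} solve a deformation problem at a common fixed point and then extend the local conjugacy to the sphere.
In \cite{Okada2} the main work is to compute the first cohomology of $\n=\mathrm{Lie}(N)$ with coefficients in polynomial vector fields.
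This is done for each root system in turn, with the theorems of Kostant and Casselman--Osborne.
Already in the conformal case, Asaoka \cite{Asaoka1} asked for a more geometric argument in place of his computation.

Our proof does not compare the jets of $\rho$ with those of $l$ beyond the first order.
It has two parts.
First we show that $\rho$ extends to a smooth action of $AN$.
Rescaling at the sink of $\rho(a)$ turns elements of $\Lambda$ into vector fields on the basin of the sink.
The basin and its image under a central element of $\Lambda$ cover $S$, and this makes the fields global.
Next, let $E$ be the vector field generating the action of $A$.
The eigenfields of $\ad E$ on $S$ span a finite-dimensional Lie algebra, because the sink and the source bound the eigenvalues from opposite sides.
One bracket computation (Lemma \ref{lem:triple}) yields an eigenfield which does not vanish at the sink.
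The corresponding Lie group is therefore doubly transitive, and it follows quickly that its Lie algebra is that of $G$.

Several ingredients come from earlier work.
Lemma \ref{lem:fixed} adapts Asaoka's argument for the persistence of the fixed point.
In the conformal case, he also identified the germs of the generators of $\Lambda$ with time-one maps of quadratic vector fields \cite{Asaoka1}.
The use of a weighted normal form, and the passage from $\Lambda$ to $N$ at the level of jets, are found in \cite{Okada1,Okada2}.
Obtaining flows by rescaling is a familiar device in local dynamics; see for instance \cite{Nakai}.
Lemma \ref{lem:triple} is modeled on the $\mathfrak{sl}_2$-triple attached to the unit of a Jordan algebra in the Kantor--Koecher--Tits construction \cite{Koecher}.
Lemma \ref{lem:rankone} could be deduced from Tits' classification of doubly transitive Lie groups (see \cite{Kramer}), but we prove it directly.

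Section \ref{sect:prel} states the classical results on which the proof relies.
In Section \ref{sect:flows} we embed elements of $\rho(\Lambda)$ in flows, and in Section \ref{sect:AN} we extend $\rho$ to $AN$.
In Section \ref{sect:rigid} we recover the Lie algebra of $G$ and prove the theorem and its corollary.

\section{Preliminaries}\label{sect:prel}
Smooth means $C^\infty$.
A smooth action $\sigma$ of a Lie group induces the homomorphism $\sigma_*Z=\frac{d}{dt}\big|_{t=0}\sigma(\exp(-tZ))$ from its Lie algebra to the Lie algebra of vector fields.

\subsection{Vector fields on a graded vector space}
Let $V=V_1\oplus V_2$ be a finite-dimensional real vector space with $V_1\neq0$, and let $s$ be the largest index with $V_s\neq0$.
Choose linear coordinates $x_j$ adapted to the splitting, and put $w_j=i$ if $x_j$ is a coordinate on $V_i$.
The \emph{Euler field} of $V$ is $E=\sum_jw_jx_j\partial_j$.
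For $i\in\Z$, let $L_i$ be the space of smooth vector fields $Z$ on $V$ of \emph{weight} $i$, that is, with $[E,Z]=iZ$.
Then $[L_i,L_{i'}]\subset L_{i+i'}$.

\begin{lem}\label{lem:weights}
The space $L_i$ is spanned by the finitely many monomial fields $x^I\partial_j$ with $\sum_\nu w_\nu I_\nu-w_j=i$.
In particular:
\begin{enumerate}
\item $L_i=0$ for $i<-s$, and $L_{-s}$ consists of the constant fields with value in $V_s$;
\item the fields in $L_i$ vanish at $0$ if $i\geq0$;
\item for $i=1,2$, the value at $0$ of a field in $L_{-i}$ lies in $V_i$.
\end{enumerate}
\end{lem}
\begin{proof}
The $j$-th component $u$ of a field in $L_i$ satisfies $u(t^{w_1}x_1,t^{w_2}x_2,\dots)=t^{i+w_j}u(x)$ for $t>0$.
Apply Taylor's formula at $0$ and let $t\to0$.
\end{proof}

\begin{thm}[Sternberg \cite{Sternberg}]\label{thm:Sternberg}
Let $f$ be a germ of a smooth diffeomorphism of $(\R^d,0)$, and suppose that the eigenvalues $\lambda_1,\dots,\lambda_d$ of $D_0f$ have modulus less than one.
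Then $f$ is smoothly conjugate to a polynomial map with the same linear part and only resonant terms.
That is, in complex linear coordinates putting $D_0f$ in Jordan form, $x^I$ occurs in the $j$-th component only if $|\lambda_j|=|\lambda^I|$.
\end{thm}

\subsection{Facts from Lie theory}\label{subsect:Lie}
\begin{thm}[Lie--Palais \cite{Palais}]\label{thm:Palais}
A finite-dimensional Lie algebra of smooth vector fields on a closed manifold is induced by a smooth action of the corresponding simply connected Lie group.
\end{thm}

We also use the following standard facts about a non-compact real simple Lie algebra; see \cite[Chapters VI and VII]{Knapp} for the structure theory.
By a \emph{Cartan subspace} we mean the abelian factor of an Iwasawa decomposition.
\begin{itemize}
\item[(a)] An element whose adjoint action is diagonalizable over $\R$ lies in a Cartan subspace.
All Cartan subspaces are conjugate.
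The Weyl group of a Cartan subspace is induced by inner automorphisms and acts irreducibly on it.
\item[(b)] If the real rank is one, a minimal parabolic subalgebra is a maximal proper subalgebra.
The algebra is then determined by the multiplicities of its positive restricted roots $\alpha$ and $2\alpha$.
Indeed, these are $(n-1,0)$, $(2n-2,1)$, $(4n-4,3)$ and $(8,7)$ for $\mathfrak{so}(n,1)$, $\mathfrak{su}(n,1)$, $\mathfrak{sp}(n,1)$ $(n\geq2)$ and $\f_4^{-20}$, respectively.
\end{itemize}

\subsection{The standard action and the standard subgroup}\label{subsect:std}
Let $\g$, $\mathfrak a$, $\n$, $\p$ be the Lie algebras of $G$, $A$, $N$, $P$.
There is $H\in\mathfrak a$ such that the eigenspaces $\g_i=\ker(\ad H-i)$ satisfy
\[
\g=\bigoplus_{i=-2}^2\g_i,\qquad \n=\g_1\oplus\g_2,\qquad \g_2=[\g_1,\g_1],\qquad \p=\g_0\oplus\n .
\]
Put $d=\dim N=\dim S$.
The assumption $G\neq\mathrm{PSL}(2,\R)$ means that $d\geq2$.
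The group $N$ fixes $o=eP$ and is simply transitive on $S\setminus\{o\}$, where $A$ has a fixed point $o'$.

Let $\pi:N\to N/[N,N]=\g_1$ be the projection.
Then $\pi(\Lambda)$ is a lattice of $\g_1$, and $\Lambda\cap\exp\g_2$ is a lattice of $\exp\g_2$ \cite[Chapter II]{Raghunathan}.
We have $\Ad(a)=k^i$ on $\g_i$ for some positive $k\neq1$.
As $k\pi(\Lambda)\subset\pi(\Lambda)$, the number $k$ is an integer, and $k\geq2$.
For $g\in\Lambda$,
\[
\exp\bigl((k^2-k)\pi(g)\bigr)=g^{k^2}(aga^{-1})^{-1}\in\Lambda .
\]
Let $B_1,\dots,B_d$ be a basis of the lattice $(k^2-k)\pi(\Lambda)$ followed by a basis of the lattice $\log(\Lambda\cap\exp\g_2)$.
Define $w_j$ by $B_j\in\g_{w_j}$, and put $b_j=\exp B_j$.
Then
\[
b_j\in\Lambda,\qquad ab_ja^{-1}=b_j^{k^{w_j}},\qquad b_d\text{ is central in }N.
\]

The $b_j$ need not generate $\Lambda$, so we introduce an auxiliary subgroup.
The map $\Phi(t)=\exp(t_1B_1)\cdots\exp(t_dB_d)$ is a diffeomorphism $\R^d\to N$, so
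\[
\Delta=\Phi(\Z[1/k]^d)
\]
is dense in $N$.
It consists of those elements of $\Gamma\cap N=\bigcup_{n\geq0}a^{-n}\Lambda a^n$ whose image under $\pi$ lies in $\sum_{w_j=1}\Z[1/k]B_j$.
Hence $\Delta$ is a normal subgroup of $\Gamma$, and $g^{k^2-k}\in\Delta$ for all $g\in\Lambda$.

Finally, for $g\in P$ the derivative $D_ol(g)$ is induced by $\Ad(g)$ on $\g/\p\cong\g_{-1}\oplus\g_{-2}$.
In a basis adapted to this splitting, $D_ol(a)$ is diagonal with entries $k^{-w_j}$, and $D_ol(g)$ is unipotent upper triangular for $g\in N$.

\section{Flows associated with the perturbed action}\label{sect:flows}
From now on $\rho$ is a smooth action $C^1$-close to $l|_\Gamma$, and $f=\rho(a)$.
We will shrink the neighborhood of $l|_\Gamma$ finitely many times.

Choose small closed coordinate balls $U$ around $o$ and $U'$ around $o'$ which are mapped into their interiors, with derivative of norm less than one, by $l(a)$ and $l(a)^{-1}$ respectively.
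Some power of $l(a)$ maps $S\setminus\operatorname{int}U'$ into $\operatorname{int}U$.
These conditions are $C^1$-open.
So $f$ has a sink $p$ close to $o$ and a source $q$ close to $o'$.
Moreover $f^n\to p$ on $S\setminus\{q\}$ and $f^{-n}\to q$ on $S\setminus\{p\}$, uniformly and exponentially fast on compact sets.
This section proves the following.

\begin{prop}\label{prop:flows}
There is a diffeomorphism of $S\setminus\{q\}$ onto a graded vector space $V=V_1\oplus V_2$, with $\dim V_i=\dim\g_i$, under which $p=0$ and $f$ preserves the Euler field.
For each $j$ there is a smooth vector field $X_j$ on $S$ with $X_j|_V\in L_{w_j}$ whose flow $\phi_j^t$ satisfies
\[
\phi_j^t=\rho(\exp tB_j)\qquad(t\in\Z[1/k]).
\]
\end{prop}

We begin with the chart.
We may assume that the eigenvalues $\lambda_j$ of $D_pf$ satisfy $\bigl|\log_k|\lambda_j|+w_j\bigr|\leq w_j/10$.
Put $V=T_pS$, and let $V_i$ be the invariant subspace belonging to the $\lambda_j$ with $w_j=i$.
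For a monomial field $x^I\partial_j$ of weight $i$,
\begin{equation}\label{eq:gap}
|\lambda_j\lambda^{-I}|=k^w\text{ with }w\in\{0,1,2\}\quad\Longrightarrow\quad i=w,
\end{equation}
because the hypothesis gives $|i-w|\leq(i+2w_j)/10\leq(6+|i-w|)/10$.
By Theorem \ref{thm:Sternberg} and the case $w=0$ of \eqref{eq:gap}, there is a chart at $p$ in which
\[
f(x,z)=(T_1x,\;T_2z+Q(x))\qquad(x\in V_1,\ z\in V_2),
\]
with $T_1,T_2$ linear and $Q$ quadratic.
This formula defines a diffeomorphism of $V$ which preserves $E$ and all of whose forward orbits tend to $0$.
So the chart extends by equivariance to a diffeomorphism of the basin $S\setminus\{q\}$ onto $V$.
We identify these two manifolds.

For the rest of the section fix $j$, and write $g=\rho(b_j)$, $w=w_j$ and $m=k^w$.
Thus $fgf^{-1}=g^m$.

\begin{lem}\label{lem:fixed}
The map $g$ fixes $p$, and $D_pg$ is unipotent.
\end{lem}
\begin{proof}
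Work in a chart around $o$ which does not depend on $\rho$, and put $v=g(p)-p$.
Then
\[
f(p+v)-f(p)=g^m(p)-p=\sum_{i=0}^{m-1}\bigl(g^i(p+v)-g^i(p)\bigr).
\]
So $v$ lies in the kernel of $\int_0^1\bigl(\sum_{i<m}Dg^i-Df\bigr)(p+tv)\,dt$.
This matrix is close to $\sum_{i<m}D_ol(b_j)^i-D_ol(a)$, which is triangular with diagonal entries $m-k^{-1}$ or $m-k^{-2}$.
Hence it is invertible, and $v=0$.

Since $D_pg$ is conjugate to its $m$-th power, its spectrum is invariant under $\lambda\mapsto\lambda^m$.
The spectrum also lies in a small neighborhood of $1$, a repelling fixed point of this map.
So it is $\{1\}$.
\end{proof}

\begin{lem}\label{lem:log}
There is $X\in L_w$ with $f_*X=mX$ whose time-one map has the same Taylor series at $0$ as $g$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:fixed}, the automorphism $u\mapsto u\circ g$ of the algebra of $r$-jets of functions at $0$ is unipotent for every $r$.
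Its logarithm is therefore a derivation.
These derivations define a formal vector field $X$, vanishing at $0$, whose formal time-one map is the Taylor series of $g$.
Taking logarithms in $fgf^{-1}=g^m$ gives $f_*X=mX$.

As $f$ preserves $E$, the map $f_*$ preserves each $L_i$.
So each weight component of $X$ satisfies the same equation.
On $L_i$, the map $f_*$ differs from $(D_0f)_*$ by an operator which raises the order of vanishing at $0$.
Its eigenvalues are thus the numbers $\lambda_\nu\lambda^{-I}$, where $x^I\partial_\nu$ has weight $i$.
By \eqref{eq:gap}, $m$ is not among them unless $i=w$.
Hence $X\in L_w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flows}]
Embed $S$ in a Euclidean space and use the ambient distance.
Let $\phi^t$ be the local flow of $X$ on $V$, and put
\[
g_n=f^{-n}gf^n=\rho(\exp m^{-n}B_j).
\]
Let $\kappa$ be a Lipschitz constant of $f^{-1}$ on $S$.
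For $x$ in a compact subset of $V$ we have $\dist(f^nx,p)=O(\theta^n)$ with $\theta<1$, and $f^{-n}\phi^1f^nx=\phi^{m^{-n}}x$ for large $n$.
By Lemma \ref{lem:log},
\[
\dist(g_nx,\phi^{m^{-n}}x)\leq\kappa^n\dist(gf^nx,\phi^1f^nx)=O(\kappa^n\theta^{rn})
\]
for every $r$.
Take $r$ with $m\kappa\theta^r<1$.
It follows that, for every $u\in C^\infty(S)$,
\begin{equation}\label{eq:limit}
m^n(u\circ g_n-u)\longrightarrow Xu
\end{equation}
uniformly on compact subsets of $S\setminus\{q\}$.

The diffeomorphism $c=\rho(b_d)$ commutes with every $g_n$.
Applying \eqref{eq:limit} to $u\circ c$, we see that the left side of \eqref{eq:limit} also tends to $(c_*X)u$, uniformly on compact subsets of $S\setminus\{c(q)\}$.
Since $l(b_d)o'\neq o'$, we may assume that $c(q)\neq q$.
Then $X$ and $c_*X$ glue to a smooth vector field on $S$, which we call $X_j$, and \eqref{eq:limit} holds for $X_j$ uniformly on $S$.

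Taking for $u$ the ambient coordinates, we get
\[
\varepsilon_n:=\max_{x\in S}\dist(g_nx,\phi_j^{m^{-n}}x)=o(m^{-n}).
\]
Let $\kappa'$ be a common Lipschitz constant of the maps $\phi_j^t$, $0\leq t\leq1$.
In $g=(g_n)^{m^n}$, replace the factors by $\phi_j^{m^{-n}}$ one at a time, starting from the left.
This gives $\dist(gx,\phi_j^1x)\leq\kappa'm^n\varepsilon_n$, which tends to $0$.
So $g=\phi_j^1$.
Conjugating by powers of $f$ and using $f_*X_j=mX_j$, we obtain the assertion for all $t\in\Z[1/k]$.
\end{proof}

\section{Extension to an action of $AN$}\label{sect:AN}
We now assemble the flows into an action of a connected group.

\begin{prop}\label{prop:AN}
The action $\rho$ extends to a smooth action $\sigma$ of $AN$ on $S$ such that
\begin{enumerate}
\item $N$ fixes $p$ and is simply transitive on $S\setminus\{p\}$, and $A$ fixes $q$;
\item on $S\setminus\{q\}=V$, the field $\sigma_*H$ is the Euler field.
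\end{enumerate}
\end{prop}

Define $\sigma$ on $N$ by $\sigma(\Phi(t))=\phi_1^{t_1}\circ\dots\circ\phi_d^{t_d}$.
The resulting map $N\times S\to S$ is smooth, and $\sigma=\rho$ on $\Delta$.
Since $\Delta$ is dense in $N$ and normal in $\Gamma$, continuity shows that $\sigma$ is an action and that
\begin{equation}\label{eq:normal}
\rho(\gamma)\sigma(u)\rho(\gamma)^{-1}=\sigma(\gamma u\gamma^{-1})\qquad(\gamma\in\Gamma,\ u\in N).
\end{equation}
We have $\sigma_*B_j=-X_j$.
So $\sigma_*\g_i\subset L_i$ on $V$ for $i=1,2$, and $\sigma(N)$ fixes $p$.

\begin{lem}\label{lem:transitive}
The group $N$ acts simply transitively on $S\setminus\{p\}$ through $\sigma$.
\end{lem}
\begin{proof}
Recall the ball $U'$ around $o'$; it contains $q$ in its interior and does not contain $p$.
Every orbit of $l(\Delta)$ in $S\setminus\{o\}$ is dense.
By compactness, there is a finite set $\Sigma\subset\Delta$ such that each point of $U'$ is sent into $\operatorname{int}U'$ by $l(a\gamma)$ for some $\gamma\in\Sigma$.
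This condition is $C^0$-open, so we may assume it for $\rho$.

Given $x\in U'$, choose $\gamma_0,\gamma_1,\dots\in\Sigma$ successively so that
\[
x_n=\rho(a\gamma_{n-1}\cdots a\gamma_0)x\in U'\qquad\text{for all }n.
\]
Write $a\gamma_{n-1}\cdots a\gamma_0=a^nu_n$.
Then $u_n\in\Delta$ and $u_{n+1}=(a^{-n}\gamma_na^n)u_n$.
In a right-invariant Riemannian metric on $N$, the distance from $u_n$ to $u_{n+1}$ is $O(k^{-n})$.
So $u_n$ has a limit $u\in N$, and
\[
\sigma(u)x=\lim f^{-n}(x_n)=q .
\]
Thus the orbit $\sigma(N)q$ contains $U'$.
It is $f$-invariant by \eqref{eq:normal}, and hence equals $S\setminus\{p\}$.
The stabilizer of $q$ is discrete, as $\dim N=\dim S$.
It is invariant under the contraction $u\mapsto a^{-1}ua$, so it is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:AN}]
Identify $N$ with $S\setminus\{p\}$ by $u\mapsto\sigma(u)q$.
Then $\sigma$ is the action by left translations, and $f(u)=aua^{-1}$.

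Let $\gamma\in\Lambda$.
By \eqref{eq:normal}, $\sigma(\gamma)^{-1}\rho(\gamma)$ commutes with $\sigma(N)$, so it restricts to a right translation of $N$.
It has finite order, since a power of $\gamma$ lies in $\Delta$.
As $N$ is torsion-free, $\rho(\gamma)=\sigma(\gamma)$.

Let $A$ act on $N$ by conjugation.
This extends $\sigma$ to an action of $AN$ on $S\setminus\{p\}$ which agrees with $\rho$ on $\Gamma$.
Let $E'=\sigma_*H$, a vector field on $S\setminus\{p\}$.
On $S\setminus\{p,q\}=N\setminus\{e\}$ we have
\[
[E,Z]=iZ=[E',Z]\qquad(Z\in\sigma_*\g_i,\ i=1,2).
\]
So $E-E'$ commutes with all right-invariant fields.
As $N\setminus\{e\}$ is connected, $E-E'$ is the restriction of a left-invariant field.
It is also $f$-invariant, and $\Ad(a)$ fixes no nonzero vector of $\n$.
Hence $E=E'$ on the overlap.
The two fields glue to a smooth field on $S$, whose flow extends the action of $A$ smoothly across $p$.
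\end{proof}

\section{Rigidity of the action of $AN$}\label{sect:rigid}
It remains to identify the action just constructed.
Closeness to $l$ plays no further role: only properties (i) and (ii) of Proposition \ref{prop:AN} are used.

\begin{prop}\label{prop:rigid}
There are a smooth diffeomorphism $h$ of $S$ and an automorphism $\iota$ of $AN$, preserving $N$ and equal to the identity on $A$, such that $\sigma(g)=h\circ l(\iota(g))\circ h^{-1}$ for all $g\in AN$.
\end{prop}

We now write $E$ for the field $\sigma_*H$ on all of $S$, and put $\n_i=\sigma_*\g_i$ for $i=1,2$.
Recall that $s$ is the largest index with $V_s\neq0$, so that $\n_s$ is central in $\n_1\oplus\n_2$.
Fix $v\in V_s\setminus\{0\}$, and let $Y\in L_{-s}$ be the constant field on $V$ with value $v$.

\begin{lem}\label{lem:triple}
There is $X\in\n_s$ such that $[Y,X]=2E$ on $V$.
\end{lem}
\begin{proof}
Let $\tau$ be the translation of $V$ by $v$.
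By Taylor's formula, $\tau^*=\exp(\ad Y)$ on polynomial vector fields.
For $Z\in\n_i$, $1\leq i\leq s$, the weights occurring in $\tau^*Z$ are at least $-s$ and congruent to $i$ modulo $s$.
Since $s\leq2$, the only possible negative weight is $-i$.
Let $Z'\in L_{-i}$ be the corresponding component.
By Lemma \ref{lem:weights},
\[
Z(v)=Z'(0)\in V_i .
\]
Evaluation at $v$ maps $\n_1\oplus\n_2$ bijectively onto $V$, by simple transitivity.
Hence the vectors $Z'(0)$ span $V$, and there is $X\in\n_s$ with $X(v)=sv=E(v)$.

Put $R=2E-[Y,X]\in L_0$.
The field $\tau^*(E-X)$ has components of weights $s$, $0$ and $-s$.
The last of these is constant, with value $(E-X)(v)=0$.
Therefore
\[
\tau^*(E-X)=E-[Y,X]-X=R-E-X .
\]
For $Z\in\n_i$ we have $[E-X,Z]=iZ$, because $X$ is central.
Applying $\tau^*$ gives $[R-E-X,\tau^*Z]=i\tau^*Z$.
The component of weight $-i$ of this equation is $[R,Z']+iZ'=iZ'$, so $[R,Z']=0$.

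Thus the zero set of $R$, which contains $0$, is invariant under the local flows of all the fields $Z'$.
Since their values at $0$ span $V$, the zero set contains a neighborhood of $0$.
As $R$ is polynomial, $R=0$.
\end{proof}

\begin{lem}\label{lem:extend}
The field $Y$ extends smoothly to $S$.
\end{lem}
\begin{proof}
Let $\phi^t$ be the flow of $X$ on $S$.
From $[X,E]=-sX$ we get $(\phi^t)^*E=E-stX$.
Integrating $\frac{d}{dt}(\phi^t)^*Y=-2(\phi^t)^*E$, we obtain
\[
Y=(\phi^1)^*Y+2E-sX
\]
outside the arc $\{\phi^{-t}(q)\mid0\leq t\leq1\}$.
Since $d\geq2$, the complement of this arc is dense, so the identity holds wherever both sides are defined.
The right side is smooth near $q$, because $\phi^1(q)\neq q$.
\end{proof}

For $i\in\Z$, let $\f_i$ be the space of smooth vector fields $Z$ on $S$ with $[E,Z]=iZ$, and put
\[
\f=\bigoplus_{i\in\Z}\f_i .
\]
This is a graded Lie algebra containing $E$, $\n_1$, $\n_2$ and $Y$.
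In the chart $V$ around $p$, the field $E$ is the Euler field.
In the chart $\g_1\oplus\g_2\ni B\mapsto\sigma(\exp B)q$ around $q$, it is minus the Euler field.
Both charts have dense image.
By Lemma \ref{lem:weights}, each $\f_i$ is finite-dimensional, $\f_i=0$ for $|i|>2$, and
\begin{equation}\label{eq:zeros}
\f_i\text{ vanishes at }p\text{ if }i\geq0,\qquad \f_i\text{ vanishes at }q\text{ if }i\leq0 .
\end{equation}
By Theorem \ref{thm:Palais}, the simply connected Lie group $F$ with Lie algebra $\f$ acts on $S$.
The stabilizer of $p$ is transitive on $S\setminus\{p\}$, and $p$ is not fixed by $F$ since $Y(p)\neq0$.
So the action is doubly transitive.

\begin{lem}\label{lem:rankone}
The Lie algebra $\f$ is simple of real rank one.
\end{lem}
\begin{proof}
Suppose that $\mathfrak i$ and $\mathfrak j$ are nonzero ideals, possibly equal, with $[\mathfrak i,\mathfrak j]=0$.
The connected normal subgroup of $F$ with Lie algebra $\mathfrak i$ moves some point, so it is transitive by double transitivity.
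It preserves every field in $\mathfrak j$, so no nonzero field in $\mathfrak j$ has a zero.
But $\mathfrak j$ is $\ad E$-invariant, and thus contains a nonzero element of some $\f_i$.
This contradicts \eqref{eq:zeros}.
Hence $\f$ has no nonzero abelian ideal and has only one simple factor.

By fact (a) of Subsection \ref{subsect:Lie}, $E$ lies in a Cartan subspace $\mathfrak b$ of $\f$.
Since $E\in\mathfrak b\subset\f_0$, the common zeros of $\mathfrak b$ are exactly $p$ and $q$.
The normalizer of $\mathfrak b$ in $F$ permutes these two points.
So the Weyl group preserves, up to sign, the linear form
\[
\chi(Z)=\operatorname{tr}D_pZ-\operatorname{tr}D_qZ\qquad(Z\in\mathfrak b).
\]
This form is nonzero, since $\chi(E)=2\sum_jw_j$.
Its kernel is a proper invariant subspace of $\mathfrak b$, and is therefore zero by irreducibility.
So $\mathfrak b=\R E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
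By Lemma \ref{lem:rankone}, the grading of $\f$ is its restricted-root decomposition, and $\f_0\oplus\f_1\oplus\f_2$ is a minimal parabolic subalgebra.
By \eqref{eq:zeros} and fact (b), it is the whole isotropy algebra at $p$.
Hence
\[
\dim(\f_1\oplus\f_2)=\dim(\f_{-1}\oplus\f_{-2})=d,
\]
and so $\f_i=\n_i$ for $i=1,2$.
Thus $\f$ and $\g$ have the same multiplicities, and by (b) there is an isomorphism $\psi:\f\to\g$.
By (a) we may assume that $\psi(E)$ is a positive multiple of $H$.
Then $\psi(E)=H$, since the least positive eigenvalue of both $\ad E$ and $\ad H$ is $1$.
In particular $\psi(\f_i)=\g_i$ for all $i$.

The group $F$ now acts transitively on $S$ in two ways: as above, and through $\psi$ and $l$.
The isotropy algebra at $p$ for the first action equals the isotropy algebra at $o$ for the second.
As $S$ is simply connected, both isotropy groups are connected, and so they coincide.
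Hence there is a diffeomorphism $h$ of $S$ intertwining the two actions, so that
\[
Z=h_*l_*\psi(Z)\qquad(Z\in\f).
\]
The map $\psi\circ\sigma_*$ is an automorphism of $\mathfrak a\oplus\n$ which fixes $H$ and preserves $\n$.
It is the derivative of an automorphism $\iota$ of the simply connected group $AN$.
The actions $\sigma$ and $g\mapsto h\circ l(\iota(g))\circ h^{-1}$ of the connected group $AN$ induce the same vector fields, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Extend $\rho$ to $\sigma$ by Proposition \ref{prop:AN}, and restrict the conclusion of Proposition \ref{prop:rigid} to $\Gamma$.
The group $\iota(\Gamma)$ is generated by $a$ and the lattice $\iota(\Lambda)$ of $N$, and
\[
a\,\iota(\Lambda)\,a^{-1}=\iota(a\Lambda a^{-1})\subset\iota(\Lambda).
\]
So it is a standard subgroup.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
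For these groups, every automorphism of $N$ commuting with the action of $A$ is conjugation by an element of $MA$; see \cite[Section 10]{Pansu}.
So there is $y\in MA$ with $\iota(g)=ygy^{-1}$ for all $g\in AN$, and $h\circ l(y)$ conjugates $l|_\Gamma$ to $\rho$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Asaoka1} M.~Asaoka, Rigidity of certain solvable actions on the sphere, \emph{Geom. Topol.} \textbf{16} (2012), 1835--1857.
\bibitem{Asaoka2} M.~Asaoka, Rigidity of certain solvable actions on the torus, \emph{Adv. Stud. Pure Math.} \textbf{72} (2017), 269--281.
\bibitem{BW} L.~Burslem and A.~Wilkinson, Global rigidity of solvable group actions on $S^1$, \emph{Geom. Topol.} \textbf{8} (2004), 877--924.
\bibitem{Knapp} A.~W.~Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.
\bibitem{Koecher} M.~Koecher, Imbedding of Jordan algebras into Lie algebras I, \emph{Amer. J. Math.} \textbf{89} (1967), 787--816.
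\bibitem{Kramer} L.~Kramer, Two-transitive Lie groups, \emph{J. Reine Angew. Math.} \textbf{563} (2003), 83--113.
\bibitem{Nakai} I.~Nakai, Separatrices for non solvable dynamics on $\mathbb{C},0$, \emph{Ann. Inst. Fourier} \textbf{44} (1994), 569--599.
\bibitem{Okada1} M.~Okada, Local rigidity of certain actions of nilpotent-by-cyclic groups on the sphere, \emph{J. Math. Sci. Univ. Tokyo} \textbf{26} (2019), 15--53.
\bibitem{Okada2} M.~Okada, Local rigidity of certain actions of solvable groups on the boundaries of rank one symmetric spaces, arXiv:1904.12140.
\bibitem{Palais} R.~S.~Palais, A global formulation of the Lie theory of transformation groups, \emph{Mem. Amer. Math. Soc.} \textbf{22} (1957).
\bibitem{Pansu} P.~Pansu, M\'etriques de Carnot-Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un, \emph{Ann. of Math.} \textbf{129} (1989), 1--60.
\bibitem{Raghunathan} M.~S.~Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.
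\bibitem{Sternberg} S.~Sternberg, Local contractions and a theorem of Poincar\'e, \emph{Amer. J. Math.} \textbf{79} (1957), 809--824.
\bibitem{WX} A.~Wilkinson and J.~Xue, Rigidity of some abelian-by-cyclic solvable group actions on $\mathbb{T}^N$, arXiv:1902.01003.
\end{thebibliography}
\end{document}
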